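\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\Lp}{\mathcal L_\phi}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Extinction profiles for $p$-Laplace diffusion]{Uniqueness of extinction profiles\\ and sharp convergence exponents\\ for $p$-Laplace diffusion on almost every domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy--Dirichlet problem for the fast $p$-Laplace equation and for doubly nonlinear equations in the Sobolev subcritical range. For $p\ne2$, rescaled solutions on a general domain were known to approach a profile only along a sequence of times. We prove that, on almost every smooth bounded domain, each non-negative solution has a single extinction profile and converges to it exponentially in the rescaled time. The decay exponent is at least the one given by the spectral gap of the linearized operator, and this value is attained. The proof rests on a gradient inequality with the optimal constant, and on a Sard theorem which needs no continuity of the linearization. We also find the sharp convergence exponent for Trudinger's equation with $p\ge2$ on every smooth bounded domain.
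\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and let $\Omega\subset\R^N$ be a smooth bounded domain. We consider
\begin{equation}\label{eq}
\partial_t(|u|^{q-2}u)=\Delta_pu\ \text{ in }\Omega\times(0,\infty),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and
\[
u_0\in W:=W^{1,p}_0(\Omega),\quad u_0\ne0,\qquad p>1,\qquad \max\{p,2\}\le q<p^*:=\frac{Np}{(N-p)_+}.
\]
The case $q=2$, $\frac{2N}{N+2}<p<2$ is the \emph{fast $p$-Laplace equation}. The case $q=p$ is \emph{Trudinger's equation}, and $q>p=2$ is the fast diffusion equation.

If $q>p$, the solution vanishes at a finite time $t_*$, and we put
\[
v(s)=(t_*-t)^{-1/(q-p)}u(t),\qquad s=\log\frac{t_*}{t_*-t},\qquad \lambda=\frac{q-1}{q-p}.
\]
If $q=p$, we let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta_p$ and put $v(s)=\e^{\lambda s/(p-1)}u(s)$. In both cases
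\begin{equation}\label{res}
\partial_s(|v|^{q-2}v)=-J'(v),\qquad J(w):=\frac1p\int_\Omega|\nabla w|^p\dd x-\frac\lambda q\int_\Omega|w|^q\dd x .
\end{equation}
A \emph{positive profile} is a solution of
\begin{equation}\label{st}
-\Delta_p\phi=\lambda\phi^{q-1},\qquad \phi>0\ \text{ in }\Omega,\qquad \phi\in W .
\end{equation}
For $q>p$ and $u_0\ge0$, there is a sequence $s_n\to\infty$ along which $v$ tends to a positive profile. This is due to Berryman and Holland \cite{BH} for $p=2$ and to Savar\'e and Vespri \cite{SV} for doubly nonlinear equations (see also \cite{BB,MNS}). Since \eqref{st} may have many solutions, two questions arise. Is the limit independent of the sequence? How fast is it approached?

For $p=2$ both have been answered. Feireisl and Simondon \cite{FS} proved uniqueness of the limit. Bonforte and Figalli \cite{BF} found the sharp rate for non-degenerate profiles, which covers generic domains by a theorem of Saut and Temam \cite{ST}. Akagi \cite{A} derived this rate from a gradient inequality for $J$, and Akagi and Maekawa \cite{AM} proved its optimality. Further results are in \cite{CMS,JX}.

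For $p\ne2$ and $q>p$, to our knowledge, the first question has been settled only where \eqref{st} has a uniqueness property, as in a ball, and no rate is known. Stan and V\'azquez \cite{StV} obtained rates in the slow range $q<p$ by comparison. For $q=p$, convergence of $v$ is proved in \cite{StV} and by Hynd and Lindgren \cite{HL}, without a rate.

The obstacle is the critical set $Z=\{\nabla\phi=0\}$, which is never empty and whose geometry is unknown. The linearized operator is singular or degenerate on $Z$. For $p<2$ the functional $J$ is not of class $C^2$, and for $p>2$ its Hessian is not an isomorphism from $W$ to $W^*$. So neither the usual proof of the gradient inequality nor the Sard--Smale theorem applies.

To state our results, let $\phi$ be a positive profile and put
\[
a(\xi)=|\xi|^{p-2}\xi,\qquad M=Da(\nabla\phi),\qquad \|h\|_X^2=\int_\Omega M\nabla h\cdot\nabla h\dd x .
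\]
Let $X$ be the completion of $X_0=\{h\in W:\|h\|_X<\infty\}$. Write $(h,k)_\phi=\int_\Omega\phi^{q-2}hk\dd x$, and define $\Lp:X\to X^*$ by
\[
\langle\Lp h,k\rangle=\int_\Omega M\nabla h\cdot\nabla k\dd x-\lambda(q-1)(h,k)_\phi .
\]
The problem $\Lp e=\nu\phi^{q-2}e$ has eigenvalues $\nu_1<\nu_2\le\dots\to\infty$ (Lemma \ref{L:X}). For $q>p$ we call $\phi$ \emph{non-degenerate} if none of them is zero. We set
\[
\nu_+=\min\{\nu_j:\nu_j>0\},\qquad \kappa_0=\frac{\nu_+}{q-1}.
\]
The deviation of $w\in W$ from $\phi$ is measured by $H(w)=J(w)-J(\phi)$ and by
\begin{align*}
\sE(w)&=\int_\Omega(|w|+\phi)^{q-2}|w-\phi|^2\dd x,\\
\sG(w)&=\int_\Omega(|\nabla w|+|\nabla\phi|)^{p-2}|\nabla w-\nabla\phi|^2\dd x .
\end{align*}

\begin{theorem}[Convergence with rates]\label{T:rate}
Let $v$ be a rescaled solution, of any sign, such that $v(s_n)\to\phi$ in $W$ for a positive profile $\phi$ and some $s_n\to\infty$. If $q>p$, assume that $\phi$ is non-degenerate. Then for every $\kappa<\kappa_0$ there is a constant $C$ such that
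\begin{equation}\label{rate}
|H(v(s))|+\sE(v(s))+\sG(v(s))\le C\e^{-2\kappa s}\qquad\text{for } s\ge0 .
\end{equation}
\end{theorem}

A positive profile has \emph{least energy} if it minimizes $R(w)=\|\nabla w\|_p^p/\|w\|_q^p$ on $W\setminus\{0\}$. Such profiles always exist, and for $q=p$ every positive profile is one.

\begin{theorem}[Optimality of the exponent]\label{T:opt}
Let $\phi$ be a least-energy profile, non-degenerate if $q>p$. Then there is a non-negative rescaled solution $v$ which converges to $\phi$ and satisfies
\[
\lim_{s\to\infty}\frac{\log H(v(s))}{s}=\lim_{s\to\infty}\frac{\log\sE(v(s))}{s}=-2\kappa_0 .
\]
\end{theorem}

We next explain what ``almost every domain'' means. Take any smooth vector fields $\xi_j$ on $\R^N$ whose span is dense in $C^1(\overline\Omega;\R^N)$, with $\sum_j\|\xi_j\|_{C^l(\R^N)}<\infty$ for all $l$ and $\sum_j\|D\xi_j\|_\infty<1$. Equip $\Theta=[-1,1]^\N$ with the product of the uniform probability measures, and put
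\[
T_\theta=\mathrm{id}+\sum_j\theta_j\xi_j,\qquad \Omega_\theta=T_\theta(\Omega)\qquad\text{for }\theta\in\Theta .
\]

\begin{theorem}[Non-degeneracy on almost every domain]\label{T:gen}
Let $q>p$. For almost every $\theta\in\Theta$, all positive profiles on $\Omega_\theta$ are non-degenerate. In particular, the domains with this property are dense in the $C^\infty$ topology. Every ball has this property.
\end{theorem}

Combining these results, we answer both questions on such domains.

\begin{corollary}[Unique extinction profile]\label{C:ext}
Let $q>p$ and let the domain have the property in Theorem \ref{T:gen}. Then for every $u_0\ge0$ the rescaled solution converges in $W$ to a single positive profile $\phi$, and \eqref{rate} holds. For the fast $p$-Laplace equation, moreover,
\[
\Big\|\frac{u(t)}{(t_*-t)^{1/(2-p)}\phi}-1\Big\|_{L^\infty(\Omega)}\le C_\kappa(t_*-t)^{\kappa}\qquad\text{for }\ \frac{t_*}2\le t<t_*,\quad \kappa<\nu_+ .
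\]
\end{corollary}

\begin{corollary}[Trudinger's equation]\label{C:tru}
Let $q=p\ge2$, let $\Omega$ be any smooth bounded domain, and let $u_0\ge0$. Then $\e^{\lambda t/(p-1)}u(t)$ converges in $W$ to a positive first eigenfunction $\phi$, and \eqref{rate} holds for all $\kappa<\nu_2/(p-1)$, where $\nu_2>0$. This threshold cannot be raised.
\end{corollary}

We take the strategy from \cite{A}: bound the excess energy by the dissipation, with a constant determined by the least \emph{positive} eigenvalue. The unstable modes enter this inequality with a favorable sign, so they need no separate control along the flow. In place of the Taylor expansion in \cite{A}, we blow up differences $w-\phi$ and expand $J$ around $w$ rather than around $\phi$. Weak lower semicontinuity then has the direction we need.

The space $X$ and the use of secant matrices go back to Tak\'a\v c \cite{T} and Fleckinger and Tak\'a\v c \cite{FT}. Related compactness arguments appear in \cite{BL,FZ}. In Theorem \ref{T:gen}, transversality is checked by unique continuation as in \cite{ST}, while the Sard--Smale theorem is replaced by the area formula. Non-degeneracy among radial functions in a ball was studied in \cite{AP}.

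\begin{remark}[What is not proved]
For $p=2$, the rate in \cite{BF,A} includes the endpoint $\kappa=\kappa_0$. We do not reach the endpoint. We also do not show that the domains in Theorem \ref{T:gen} form an open set, and we do not treat degenerate profiles or exponents $q<2$.
\end{remark}

\noindent{\bf Plan of the paper.} Section \ref{S:pre} collects facts on solutions and on $\Lp$. The gradient inequality is proved in Section \ref{S:GI}. Theorems \ref{T:rate}, \ref{T:opt} and \ref{T:gen} are proved in Sections \ref{S:conv}, \ref{S:opt} and \ref{S:gen}, and the corollaries in Section \ref{S:cor}. The Appendix contains the Sard lemma.

\medskip
\noindent{\bf Notation.} We write $[w]^r=|w|^{r-1}w$ and $q'=q/(q-1)$, and we read $|w|^0$ as $1$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and unmarked integrals are over $\Omega$. The positive constants $c$ and $C$ may change between occurrences. Differential inequalities for functions of bounded variation are meant in the sense of measures.

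\section{The energy inequality and the linearized operator}\label{S:pre}

A \emph{solution} of \eqref{eq} is a distributional solution $u\in C([0,\infty);L^q)\cap L^\infty(0,\infty;W)$ such that
\begin{equation}\label{en0}
\frac4{qq'}\int_{t_1}^{t_2}\|\partial_t[u]^{q/2}\|_2^2\dd t+\frac1p\|\nabla u(t_2)\|_p^p\le\frac1p\|\nabla u(t_1)\|_p^p
\end{equation}
for $0\le t_1\le t_2$. The implicit Euler scheme gives existence, with \eqref{en0} for $t_1=0$ (see \cite{AL,SV}). Since $q\ge2$, the derivative $\partial_t[u]^{q-1}=\frac2{q'}|u|^{(q-2)/2}\partial_t[u]^{q/2}$ is integrable on bounded time intervals. Hence the $L^1$ contraction principle gives uniqueness and preserves non-negativity, and restarting at $t_1$ gives \eqref{en0} in general.

For $w\in W$ define the \emph{dissipation}
\[
\mathcal D(w)=\frac1{q-1}\min\big\{\|g\|_2^2:\ J'(w)=|w|^{(q-2)/2}g\big\},
\]
with $\mathcal D(w)=\infty$ if there is no such $g\in L^2$. Along \eqref{res} we have $\mathcal D(v)=\frac4{qq'}\|\partial_s[v]^{q/2}\|_2^2$ for a.e.\ $s$. Together with the identity $\frac{\mathrm d}{\mathrm dt}\|u\|_q^q=-q'\|\nabla u\|_p^p$, inequality \eqref{en0} becomes
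\begin{equation}\label{en}
J(v(s_2))+\int_{s_1}^{s_2}\mathcal D(v)\dd s\le J(v(s_1))\qquad\text{for }0\le s_1\le s_2 .
\end{equation}

We shall use the Palais--Smale property: since $q<p^*$, a bounded sequence in $W$ along which $J'\to0$ in $W^*$ has a strongly convergent subsequence.

Let us recall the argument of \cite{BH,SV} for $q>p$. By \eqref{en0} and the Cauchy--Schwarz inequality, $R(u(t))$ is non-increasing on $[0,t_*)$. The identity for $\|u\|_q^q$ gives
\begin{equation}\label{ext}
\lambda\|u(t)\|_q^{q-p}=\int_t^{t_*}R(u(\tau))\dd\tau .
\end{equation}
So $v$ is bounded in $W$ and bounded away from $0$ in $L^q$. By \eqref{en}, $\mathcal D(v(s_n))\to0$ for some $s_n\to\infty$. Hence, along a subsequence,
\begin{equation}\label{quasi}
v(s_n)\to\psi\ \text{ in }W,\qquad J'(\psi)=0,\qquad\psi\ne0 .
\end{equation}
If $u_0\ge0$, then $\psi$ is a positive profile by the strong maximum principle \cite{V}.

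Now fix a positive profile $\phi$. We use the following known facts.
\begin{enumerate}
\item[(R1)] $\phi\in C^{1,\alpha}(\overline\Omega)$ \cite{Li1}, and $\nabla\phi\ne0$ on $\partial\Omega$ \cite{V}. Thus $Z$ is a compact subset of $\Omega$, and $\phi\in C^2(\overline\Omega\setminus Z)$ by Schauder theory.
\item[(R2)] $a(\nabla\phi)\in H^1_{\rm loc}(\Omega;\R^N)$ \cite{Lou,CM}.
\item[(R3)] $|\nabla\phi|^{-r}\in L^1(\Omega)$ for $r<p-1$ \cite[Theorem 1.1]{DS}. In particular, $|Z|=0$ and $|\nabla\phi|^{2-p}\in L^1(\Omega)$.
\end{enumerate}
The eigenvalues of $M$ are $|\nabla\phi|^{p-2}$ and $(p-1)|\nabla\phi|^{p-2}$. By (R3), $X$ is therefore a subspace of $W^{1,1}_0(\Omega)$. If $p\le2$, then $X=X_0$ embeds continuously into $W$. If $p\ge2$, then $X_0=W$. The next lemma is essentially known \cite{T,DS,BL}, and we include a proof.

\begin{lemma}\label{L:X}
{\rm(i)} The embedding $X\subset L^2(\Omega)$ is compact.

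{\rm(ii)} The functions $k\in X_0$ with $k/\phi\in L^\infty$ are dense in $X$.

{\rm(iii)} There are eigenfunctions $e_j$, orthonormal for $(\cdot,\cdot)_\phi$, which form an orthogonal basis of $X$. The first eigenvalue is $\nu_1=-(q-p)\lambda$, and its eigenspace is $\R\phi$.
\end{lemma}

\begin{proof}
(i) For $p\le2$ this follows from $2<p^*$. Let $p>2$. Testing \eqref{st} with $\eta h^2$, where $\eta\in C^1(\overline\Omega)$ and $h\in C_c^\infty(\Omega)$, gives
\begin{equation}\label{tk}
\lambda\int\phi^{q-1}\eta h^2=2\int\eta h\,a(\nabla\phi)\cdot\nabla h+\int h^2a(\nabla\phi)\cdot\nabla\eta .
\end{equation}
Take $\eta=1$, and use Poincar\'e's inequality in a collar of $\partial\Omega$, where $M$ is uniformly elliptic. We get $\|h\|_2^2\le C\|h\|_2\|h\|_X+C\|h\|_X^2$. So $X\subset L^2$, and \eqref{tk} extends to $h\in X$.

Let $h_n\rightharpoonup0$ in $X$. By Rellich's theorem, $h_n\to0$ in $L^2$ outside every neighborhood of $Z$. Choose $0\le\eta\le1$ equal to $1$ near $Z$ and supported in $\{|\nabla\phi|<\delta\}$. For small $\delta$, we have $\phi\ge c$ on this set, with $c$ independent of $\delta$. Then \eqref{tk} gives $\limsup_n\int\eta h_n^2\le C\delta^{p/2}$. Hence $h_n\to0$ in $L^2$.

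(ii) Let $k\in X_0$. Hardy's inequality in the collar gives $k/\phi\in L^2$. The truncation $k_n=\max\{-n\phi,\min\{k,n\phi\}\}$ satisfies
\[
\|k-k_n\|_X^2\le C\int_{\{|k|>n\phi\}}\big(M\nabla k\cdot\nabla k+k^2/\phi^2\big)\to0 .
\]

(iii) The basis exists by (i). Since $M\nabla\phi=(p-1)a(\nabla\phi)$, the function $\phi$ is an eigenfunction with eigenvalue $-(q-p)\lambda$. If $e$ is a first eigenfunction, so is $|e|$, because it has the same Rayleigh quotient. As $(|e|,\phi)_\phi>0$, we get $\nu_1=-(q-p)\lambda$.

By Harnack's inequality, $|e|$ is positive or identically zero on each component $O$ of $\Omega\setminus Z$. Apply this to $e-c\phi$, with $c$ chosen so that this function vanishes at a point of $O$. We find that $e/\phi$ is constant on $O$. Thus $e/\phi\in W^{1,1}_{\rm loc}(\Omega)$ has zero gradient almost everywhere, and so it is constant.
\end{proof}

\section{A gradient inequality with the optimal constant}\label{S:GI}

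Let $\varpi(\sigma)$ be one of the three weights $1$, $2\sigma$, $2(1-\sigma)$. For $r>1$ and vectors $\xi,\xi'$, not both zero,
\begin{equation}\label{elem}
c(|\xi|+|\xi'|)^{r-2}\le\int_0^1\varpi(\sigma)\,|(1-\sigma)\xi+\sigma\xi'|^{r-2}\dd\sigma\le C(|\xi|+|\xi'|)^{r-2}.
\end{equation}
Indeed, if $|\xi|+|\xi'|=1$, then $\big||\xi|-\sigma\big|\le|(1-\sigma)\xi+\sigma\xi'|\le1$.

For $w\in W$ put $w_\sigma=(1-\sigma)\phi+\sigma w$ and
\begin{gather*}
M^\varpi_w=\int_0^1\varpi\,Da(\nabla w_\sigma)\dd\sigma,\qquad
b^\varpi_w=(q-1)\int_0^1\varpi\,|w_\sigma|^{q-2}\dd\sigma,\\
B^\varpi_w(h,k)=\int M^\varpi_w\nabla h\cdot\nabla k-\lambda\int b^\varpi_whk .
\end{gather*}
By \eqref{elem}, the symmetric matrix $M_w^\varpi$ is comparable to $(|\nabla w|+|\nabla\phi|)^{p-2}I$, and $b_w^\varpi$ is comparable to $(|w|+\phi)^{q-2}$. Apply Taylor's formula in $\sigma$ pointwise to the integrands, and use $J'(\phi)=0$. For $k\in W$ we obtain
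\begin{align}
\langle J'(w),k\rangle&=B^1_w(w-\phi,k),\label{T1}\\
H(w)&=\tfrac12B_w^{2(1-\sigma)}(w-\phi,w-\phi)\label{T2}\\
&=\langle J'(w),w-\phi\rangle-\tfrac12B^{2\sigma}_w(w-\phi,w-\phi).\label{T3}
\end{align}
In particular,
\begin{equation}\label{gard}
c\,\sG(w)\le C\sE(w)+\min\big\{H(w),\ \langle J'(w),w-\phi\rangle\big\}.
\end{equation}

\begin{lemma}[Linearization along sequences]\label{L:lin}
Let $w_n\to\phi$ in $W$, let $0<t_n\to0$, and suppose that $\sG(w_n)\le K^2t_n^2$. Put $h_n=(w_n-\phi)/t_n$. Along a subsequence, there is $h\in X$ with $\|h\|_X\le CK$ such that the following hold.
\begin{enumerate}
\item[(i)] In $L^2$, we have $h_n\to h$ and $(|w_n|+\phi)^{(q-2)/2}h_n\to(2\phi)^{(q-2)/2}h$.
\item[(ii)] For every $k\in X_0$,
\[
\frac{\langle J'(w_n),k\rangle}{t_n}\to\langle\Lp h,k\rangle,\qquad
\int\frac{[w_n]^{q-1}-\phi^{q-1}}{t_n}\,k\to(q-1)(h,k)_\phi .
\]
\item[(iii)] $\liminf_n B^{2\sigma}_{w_n}(h_n,h_n)\ge\langle\Lp h,h\rangle$.
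\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w_n\to\phi$ and $\nabla w_n\to\nabla\phi$ almost everywhere.

Let $p\le2$. H\"older's inequality gives
\[
\|\nabla h_n\|_p^2\le t_n^{-2}\sG(w_n)\,\big\||\nabla w_n|+|\nabla\phi|\big\|_p^{2-p}\le C .
\]
So a subsequence of $h_n$ converges to some $h$, weakly in $W$ and strongly in $L^q$. Since $q\ge2$, (i) follows from H\"older's inequality.

Let $p>2$. Then $h_n$ is bounded in $X$, so a subsequence converges to some $h$, weakly in $X$ and strongly in $L^2$. Moreover, $\|\nabla(w_n-\phi)\|_p^p\le\sG(w_n)\le K^2t_n^2$. For fixed $r\in(q,p^*)$, Sobolev's inequality gives
\[
t_n^{r-2}\|h_n\|_r^r=t_n^{-2}\|w_n-\phi\|_r^r\le Ct_n^{2r/p-2}\to0 .
\]
Interpolation between $L^2$ and $L^r$ yields $t_n^{q-2}\|h_n\|_q^q\to0$. Now (i) follows from Vitali's theorem, because $(|w_n|+\phi)^{q-2}h_n^2\le C(h_n^2+t_n^{q-2}|h_n|^q)$.

For every $p$, fix a weight $\varpi$ and write $M_n=M^\varpi_{w_n}$, $b_n=b_{w_n}^\varpi$. We claim that
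\begin{equation}\label{weak}
M_n^{1/2}\nabla h_n\rightharpoonup M^{1/2}\nabla h\quad\text{in }L^2 .
\end{equation}
The left side has norm at most $CK$. By Egorov's theorem and $|Z|=0$, there are compact subsets of $\Omega\setminus Z$, with complement of arbitrarily small measure, on which $M_n\to M$ uniformly. On these sets $\nabla h_n\rightharpoonup\nabla h$ in $L^{\min\{p,2\}}$. This identifies the weak limit. It also shows that $h\in X$ and $\|h\|_X\le CK$.

For $k\in X_0$ we have $M_n^{1/2}\nabla k\to M^{1/2}\nabla k$ strongly in $L^2$. If $p\le2$, this follows by dominated convergence, since $M_n\le CM$. If $p>2$, it follows from Vitali's theorem, since $\nabla w_n$ converges in $L^p$ and $\nabla k\in L^p$. Similarly, by (i) and $k\in L^q$, the sequences $b_n^{1/2}h_n$ and $b_n^{1/2}k$ converge strongly in $L^2$, and $b_n\to(q-1)\phi^{q-2}$ almost everywhere.

Now \eqref{T1} and \eqref{weak} with $\varpi=1$ give (ii). Weak lower semicontinuity in \eqref{weak} with $\varpi=2\sigma$ gives (iii).
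\end{proof}

\begin{lemma}\label{L:blow}
Let $w_n\to\phi$ in $W$, let $0<t_n\to0$, and suppose that $\sE(w_n)+\mathcal D(w_n)\le Ct_n^2$. Then Lemma \ref{L:lin} applies. Along a subsequence, the coefficients $c_j=(h,e_j)_\phi$ satisfy
\begin{gather*}
\lim\frac{\sE(w_n)}{t_n^2}=2^{q-2}\sum_jc_j^2,\qquad
\limsup\frac{H(w_n)}{t_n^2}\le\frac12\sum_j\nu_jc_j^2,\\
\liminf\frac{\mathcal D(w_n)}{t_n^2}\ge\frac1{q-1}\sum_j\nu_j^2c_j^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Write $J'(w_n)=t_n|w_n|^{(q-2)/2}g_n$ with $t_n^2\|g_n\|_2^2=(q-1)\mathcal D(w_n)$. We may assume that $g_n\rightharpoonup g$ in $L^2$. Since
\[
\langle J'(w_n),w_n-\phi\rangle\le t_n\|g_n\|_2\,\sE(w_n)^{1/2}\le Ct_n^2,
\]
\eqref{gard} gives $\sG(w_n)\le Ct_n^2$. So Lemma \ref{L:lin} applies, and its part (i) gives the first assertion.

By part (ii), $\langle\Lp h,k\rangle=\int g\,\phi^{(q-2)/2}k$ for $k\in X_0$, and hence for $k\in X$. Taking $k=e_j$ and using Bessel's inequality, we get $\|g\|_2^2\ge\sum\nu_j^2c_j^2$. This is the third assertion.

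By part (i) again, $|w_n|^{(q-2)/2}h_n\to\phi^{(q-2)/2}h$ in $L^2$. Therefore
\[
t_n^{-2}\langle J'(w_n),w_n-\phi\rangle\to\int g\,\phi^{(q-2)/2}h=\langle\Lp h,h\rangle=\sum_j\nu_jc_j^2 .
\]
The second assertion now follows from \eqref{T3} and part (iii).
\end{proof}

\begin{lemma}[Gradient inequality]\label{L:GI}
Assume that $q=p$, or that $q>p$ and $\phi$ is non-degenerate. For every $\kappa\in(0,\kappa_0)$ there is a neighborhood of $\phi$ in $W$ on which
\begin{equation}\label{GI}
2\kappa H(w)\le\mathcal D(w).
\end{equation}
If $q>p$, then $\phi$ is an isolated critical point of $J$.
\end{lemma}

\begin{proof}
Suppose that $w_n\to\phi$ and $\mathcal D(w_n)<2\kappa H(w_n)$. If $q=p$, both $H=J$ and $\mathcal D$ are $p$-homogeneous. In that case we multiply $w_n$ by constants tending to $1$ so that $(w_n-\phi,\phi)_\phi=0$.

Apply Lemma \ref{L:blow} with $t_n^2=\sE(w_n)+H(w_n)$. We may assume that $H(w_n)/t_n^2\to\ell\ge0$. Every eigenvalue, of either sign, satisfies $\nu_+\nu_j\le\nu_j^2$. Hence
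\[
2\kappa_0\ell\le\frac{\nu_+}{q-1}\sum_j\nu_jc_j^2\le\frac1{q-1}\sum_j\nu_j^2c_j^2\le2\kappa\ell .
\]
So $\ell=0$ and $\nu_jc_j=0$ for all $j$. If $q>p$, non-degeneracy gives $c_j=0$ for all $j$. If $q=p$, the same follows from Lemma \ref{L:X}(iii) and $c_1=0$. Thus $\sE(w_n)/t_n^2\to0$ as well, contradicting the choice of $t_n$.

If $q>p$ and critical points $w_n\ne\phi$ tend to $\phi$, then Lemma \ref{L:blow} with $t_n^2=\sE(w_n)$ leads to the same contradiction.
\end{proof}

\section{Convergence of the rescaled flow}\label{S:conv}

In this section and the next, $\phi$ is as in Lemma \ref{L:GI}, and we write $H(s)=H(v(s))$.

\begin{lemma}\label{L:trap}
Let $0<\kappa<\kappa_0$. There are $\delta,C>0$ with the following property. Let $v$ be a rescaled solution with $\|v(s_0)-\phi\|_W<\delta$ and $H(s)\ge0$ for all $s\ge s_0$. Then, for $s_0\le s\le s'$,
\begin{equation}\label{trap}
H(s')\le\e^{-2\kappa(s'-s)}H(s),\qquad\big\|[v(s')]^{q/2}-[v(s)]^{q/2}\big\|_2\le CH(s)^{1/2}.
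\end{equation}
If in addition $v(s_n)\to\phi$ in $L^q$ for some $s_n\to\infty$, then
\begin{equation}\label{cone}
\sE(v(s))+\sG(v(s))\le CH(s)\qquad\text{for }s\ge s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is uniformly convex,
\begin{equation}\label{uc}
w_n\to\phi\text{ in }L^q\ \text{ and }\ \limsup H(w_n)\le0\quad\Longrightarrow\quad w_n\to\phi\text{ in }W .
\end{equation}
So there is $\delta_1>0$ such that \eqref{GI} holds whenever $\|[w]^{q/2}-\phi^{q/2}\|_2\le\delta_1$ and $H(w)\le\delta_1$. For small $\delta$, the second condition holds for $w=v(s)$ at all times $s\ge s_0$. Let $[s_0,s_1)$ be the maximal interval on which the first one holds strictly.

On this interval, \eqref{en} and \eqref{GI} give the first inequality in \eqref{trap}. Since $H\ge0$, \eqref{en} also gives
\[
\int_s^{s+1}\|\partial_s[v]^{q/2}\|_2\dd s\le CH(s)^{1/2}.
\]
Summing over unit intervals yields the second inequality on $[s_0,s_1)$. For small $\delta$ it keeps $[v]^{q/2}$ within distance $\delta_1/2$ of $\phi^{q/2}$. By continuity, $s_1=\infty$.

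By \eqref{elem}, $\sE(w)$ is comparable to $\|[w]^{q/2}-\phi^{q/2}\|_2^2$. Letting $s'=s_n\to\infty$ gives $\sE(v(s))\le CH(s)$, and \eqref{gard} gives the bound for $\sG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
By \eqref{en}, $H(s)$ decreases to $0$. Apply Lemma \ref{L:trap} with $s_0=s_n$ for large $n$. On $[0,s_0]$, the estimate follows from the boundedness of $v$ in $W$.
\end{proof}

\section{Optimality of the exponent}\label{S:opt}

We prove Theorem \ref{T:opt} by finding an invariant cone around the eigenspace of $\nu_+$. Let $I=\{j:\nu_j=\nu_+\}$, and let $(q-1)\kappa_1$ be the smallest eigenvalue larger than $\nu_+$. Given $\eta\in(0,1)$, Lemma \ref{L:X} provides functions $k_j\in X_0$, $j\in I$, with
\[
\|k_j-e_j\|_X\le\eta,\qquad k_j/\phi\in L^\infty,\qquad(k_j,\phi)_\phi=0 .
\]
We need them because $e_j$ may fail to belong to $W$. Put
\begin{gather*}
x_j(w)=(w-\phi,e_j)_\phi,\qquad y_j(w)=\frac1{q-1}\int([w]^{q-1}-\phi^{q-1})k_j,\\
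P=\frac{\nu_+}2\sum_{j\in I}x_j^2,\qquad Y=\frac{\nu_+}2\sum_{j\in I}y_j^2 .
\end{gather*}
Let $C_0$ be the constant in \eqref{cone} for $\kappa=\kappa_0/2$, and set $\mathcal K=\{w\in W:\sE(w)+\sG(w)\le C_0H(w)\}$. On $\mathcal K$ we have $P\le C\sE\le CH$.

\begin{lemma}\label{L:modes}
There is $C$, independent of $\eta$, such that all $w\in\mathcal K$ in some neighborhood of $\phi$ (depending on $\eta$) satisfy, for $j\in I$,
\begin{gather}
|y_j-x_j|+\Big|\frac{\langle J'(w),k_j\rangle}{q-1}-\kappa_0x_j\Big|\le C\eta H^{1/2},\label{m1}\\
\mathcal D\ge(2\kappa_1-\eta)H-2(\kappa_1-\kappa_0)P.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w_n\in\mathcal K\setminus\{\phi\}$ tend to $\phi$, and apply Lemma \ref{L:lin} with $t_n^2=H(w_n)$. The left side of \eqref{m1}, divided by $t_n$, tends along a subsequence to
\[
|(h,k_j-e_j)_\phi|+\frac{|\langle\Lp h,k_j-e_j\rangle|}{q-1}\le C'\eta,
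\]
where $C'$ is independent of $\eta$ and of the sequence. This proves \eqref{m1} with $C=2C'$.

If \eqref{m2} fails along $w_n$, then $\mathcal D(w_n)\le2\kappa_1t_n^2$, and Lemma \ref{L:blow} applies. It gives
\begin{align*}
\limsup\frac{2\kappa_1H(w_n)-\mathcal D(w_n)}{t_n^2}
&\le\sum_j\nu_j\Big(\kappa_1-\frac{\nu_j}{q-1}\Big)c_j^2\\
&\le(\kappa_1-\kappa_0)\nu_+\sum_{j\in I}c_j^2
=2(\kappa_1-\kappa_0)\lim\frac{P(w_n)}{t_n^2},
\end{align*}
since the terms with $j\notin I$ are non-positive. This contradicts the failure of \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
\emph{Step 1: initial data.} Fix a small $\eta$, let $k$ be one of the $k_j$, and put $u_0=\phi+\vep k$. For small $\vep>0$ we have $u_0\ge0$. Since $(k,\phi)_\phi=0$ and $\sG(u_0)=O(\vep^2)$,
\[
\|u_0\|_q=\|\phi\|_q+O(\vep^2),\qquad R(u_0)=R(\phi)+O(\vep^2).
\]
We claim that, for some $\gamma_\vep=1+O(\vep^2)$, there is a rescaled solution with $v(0)=\gamma_\vep u_0$ which converges to $\phi$.

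Let $q>p$. We have $R(\phi)\le R(u(t))\le R(u_0)$ and $R(\phi)=\lambda\|\phi\|_q^{q-p}$. So \eqref{ext} gives $t_*=1+O(\vep^2)$, and we take $\gamma_\vep=t_*^{-1/(q-p)}$. On nontrivial critical points, $J$ is an increasing function of $R$. Hence \eqref{quasi} shows that $H(s)\ge0$ for all $s$. By \eqref{trap} and \eqref{uc}, the limit $\psi$ in \eqref{quasi} tends to $\phi$ in $W$ as $\vep\to0$. Since $\phi$ is isolated, $\psi=\phi$ for small $\vep$.

Let $q=p$. Then $H=J\ge0$. By \eqref{trap}, the rescaled solution starting at $u_0$ converges in $L^p$ to a zero of $J$, which is a multiple $c_\vep\phi$ by the simplicity of $\lambda$ \cite{Lq}. Since $\frac{\mathrm d}{\mathrm ds}\|v\|_p^p=-pp'H$ and $\int_0^\infty H\dd s=O(\vep^2)$, we get $c_\vep=1+O(\vep^2)$. Dividing the solution by $c_\vep$ proves the claim.

By Lemma \ref{L:trap} and \eqref{uc}, for small $\vep$ the whole orbit lies in $\mathcal K$ and in the neighborhood of Lemma \ref{L:modes}. By dominated convergence in \eqref{T2} and in the definition of $y_j$, both $\vep^{-2}H(v(0))$ and $\vep^{-2}Y(v(0))$ have limits $\nu_+/2+O(\eta)$ as $\vep\to0$. So we can fix $\vep$ with $2Y>H>0$ at $s=0$.

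\emph{Step 2: invariance.} Along the flow, $\dot y_j=-\langle J'(v),k_j\rangle/(q-1)$. Thus \eqref{m1} gives
\begin{equation}\label{Y}
|Y-P|+|\dot Y+2\kappa_0Y|\le C\eta H .
\end{equation}
Together with \eqref{en} and \eqref{m2}, this yields
\[
\frac{\mathrm d}{\mathrm ds}(2Y-H)\ge-(\kappa_0+\kappa_1)(2Y-H)+(\kappa_1-\kappa_0-C\eta)H .
\]
For small $\eta$ the last term is non-negative, so $H\le2Y$ for all $s$. By \eqref{Y}, $Y$ never vanishes, and
\begin{equation}\label{HP}
0<H\le3P\le C\sE\le CH\qquad\text{for all }s\ge0 .
\end{equation}

\emph{Step 3: the exponent.} Keep this solution, and define $\tilde Y$ like $Y$, using an arbitrarily small $\tilde\eta$ in place of $\eta$. Since $v(s)\to\phi$, estimate \eqref{Y} holds for $\tilde Y$ and $\tilde\eta$ at large times. By \eqref{HP}, we then have $H/4\le\tilde Y\le CH$, and hence
\[
\frac{\mathrm d}{\mathrm ds}\tilde Y\ge-(2\kappa_0+C\tilde\eta)\tilde Y .
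\]
Letting $\tilde\eta\to0$ gives $\liminf_{s\to\infty}s^{-1}\log H(s)\ge-2\kappa_0$. Theorem \ref{T:rate} and \eqref{HP} complete the proof.
\end{proof}

\section{Non-degeneracy on almost every domain}\label{S:gen}

Throughout this section, $q>p$.

\subsection{Variation of the domain}
For a vector field $\zeta$ with small $C^1$ norm, the energy on $(\mathrm{id}+\zeta)(\Omega)$ pulls back to
\[
J_\zeta(w)=\int\Big(\frac1p|(I+D\zeta)^{-T}\nabla w|^p-\frac\lambda q|w|^q\Big)\det(I+D\zeta).
\]
Put $N(w,k)=\int(|\nabla w|^{p-1}|\nabla k|+|w|^{q-1}|k|)$. The map $a$ is homogeneous and smooth away from $0$. Hence
\begin{equation}\label{var}
\langle J_\zeta'(w),k\rangle=\langle J'(w),k\rangle+\ell_\zeta(w;k)+O(\|\zeta\|_{C^1}^2)N(w,k),
\end{equation}
where
\begin{multline*}
\ell_\zeta(w;k)=\int\Big\{\big(a(\nabla w)\cdot\nabla k-\lambda[w]^{q-1}k\big)\dv\zeta\\
-Da(\nabla w)(D\zeta^T\nabla w)\cdot\nabla k-a(\nabla w)\cdot D\zeta^T\nabla k\Big\},
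\end{multline*}
and the term containing $Da$ is read as $0$ where $\nabla w=0$. This expression is linear in $\zeta$, continuous in $w\in W$, and bounded by $C\|\zeta\|_{C^1}N(w,k)$. For a positive profile $\phi$ we have $N(\phi,k)\le C\|k\|_X$. So $\ell_\zeta:=\ell_\zeta(\phi;\cdot)$ belongs to $X^*$.

\begin{lemma}[Transversality]\label{L:trans}
Let $h\in\ker\Lp$, and let $\mathbf n$ be the outer normal. If $\zeta\in C^1(\overline\Omega;\R^N)$ vanishes near $Z$, then
\begin{equation}\label{had}
\ell_\zeta(h)=(p-1)\int_{\partial\Omega}|\nabla\phi|^{p-1}\,\partial_{\mathbf n}h\;\zeta\cdot\mathbf n\dd S .
\end{equation}
If $\partial_{\mathbf n}h=0$ on $\partial\Omega$, then $h=0$.
\end{lemma}

\begin{proof}
On $\overline\Omega\setminus Z$, the matrix $M$ is $C^1$ and positive definite, and
\[
\dv(M\nabla h)+\lambda(q-1)\phi^{q-2}h=0 .
\]
So $h$ is locally of class $H^2$ there, up to $\partial\Omega$. By this equation and \eqref{st}, the integrand of $\ell_\zeta(h)$ is the divergence of
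\[
\big(a(\nabla\phi)\cdot\nabla h-\lambda\phi^{q-1}h\big)\zeta-(\zeta\cdot\nabla\phi)M\nabla h-(\zeta\cdot\nabla h)\,a(\nabla\phi).
\]
On $\partial\Omega$ we have $\nabla\phi=-|\nabla\phi|\mathbf n$ and $\nabla h=(\partial_{\mathbf n}h)\mathbf n$. The normal components of the first and third terms cancel, and the second gives \eqref{had}.

Suppose that $\partial_{\mathbf n}h=0$. Extend $M$ across $\partial\Omega$ as a Lipschitz matrix, and extend $h$ by zero. The extension is again a solution. Unique continuation holds for elliptic equations with Lipschitz principal part and bounded potential \cite{GL}. So $h$ vanishes on every component of $\Omega\setminus Z$ whose closure meets $\partial\Omega$.

There are no other components (cf.\ \cite{DS}). Indeed, let $O\Subset\Omega$ be one. The field $a(\nabla\phi)$ is continuous and vanishes on $\partial O$, so it belongs to $H^1_0(O;\R^N)$ by (R2). Then $\lambda\int_O\phi^{q-1}=-\int_O\dv a(\nabla\phi)=0$, which is impossible. Since $|Z|=0$, we conclude that $h=0$.
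\end{proof}

\subsection{Tangent planes to the set of profiles}
For $L\in\N$, let $\mathcal S_L$ be the set of pairs $(\theta,U)\in\Theta\times W$ such that $\|U\|_q\le L$ and $U\circ T_\theta^{-1}$ is a positive profile on $\Omega_\theta$.

This set is compact. To see this, take a sequence in it with $\theta^n\to\theta$, and pull the profiles back to $\Omega_\theta$. They are bounded in $W_0^{1,p}$, and by \eqref{var} they form a Palais--Smale sequence. A subsequence converges strongly to a non-negative critical point, which is nonzero by Sobolev's inequality and hence positive. By compactness, the topologies of $\Theta\times W$ and $\Theta\times L^2$ agree on $\mathcal S_L$.

An \emph{$m$-slice} of $\mathcal S_L$ is a subset obtained by fixing $(\theta_j)_{j>m}$. We regard it as a subset of the Hilbert space $\mathcal H_m=\R^m\times L^2(\Omega)$. Let $\pi:\mathcal H_m\to\R^m$ be the projection. We call $z\in\mathcal S_L$ \emph{$m$-critical} if there is an $m$-dimensional subspace $\Pi\subset\mathcal H_m$ such that $\pi(\Pi)\ne\R^m$ and
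\begin{equation}\label{tan}
\dist(z'-z,\Pi)=o(\|z'-z\|)
\end{equation}
as $z'\to z$ in the $m$-slice through $z$.

\begin{lemma}\label{L:tan}
Let $z=(\theta,U)\in\mathcal S_L$. If $\phi=U\circ T_\theta^{-1}$ is degenerate, then $z$ is $m$-critical for some $m$.
\end{lemma}

\begin{proof}
We work on $\Omega_\theta$, and identify $L^2(\Omega_\theta)$ with $L^2(\Omega)$ through $T_\theta$. The fields $\zeta_j=\xi_j\circ T_\theta^{-1}$ have dense span in $C^1(\overline{\Omega_\theta};\R^N)$. By Lemma \ref{L:trans}, no nonzero element of $\ker\Lp$ is annihilated by all the $\ell_{\zeta_j}$. Since the kernel has finite dimension, the same is true of $\ell_{\zeta_1},\dots,\ell_{\zeta_m}$ for some $m$.

The operator $\Lp$ is symmetric and Fredholm of index $0$. Hence the map
\[
\R^m\times X\to X^*,\qquad(\tau,h)\mapsto\Lp h+\sum_{j\le m}\tau_j\ell_{\zeta_j},
\]
is onto, and its kernel $\Pi$ has dimension $m$. As $\Pi$ contains $\{0\}\times\ker\Lp\ne\{0\}$, we have $\pi(\Pi)\ne\R^m$.

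Let $z_n\ne z$ tend to $z$ in the slice. Then $z_n-z=(\tau^n,w_n-\phi)$, where $\tau^n\to0$ and $w_n\to\phi$ in $W^{1,p}_0(\Omega_\theta)$. Moreover, $w_n$ is a critical point of $J_{\zeta^n}$ with $\zeta^n=\sum_{j\le m}\tau_j^n\zeta_j$. Put $t_n=|\tau^n|+\sE(w_n)^{1/2}$. By \eqref{var} and the Cauchy--Schwarz inequality,
\[
|\langle J'(w_n),w_n-\phi\rangle|\le C|\tau^n|N(w_n,w_n-\phi)\le C|\tau^n|\big(\sG(w_n)^{1/2}+\sE(w_n)^{1/2}\big).
\]
So \eqref{gard} gives $\sG(w_n)\le Ct_n^2$.

By Lemma \ref{L:lin}(i), a subsequence of $(z_n-z)/t_n$ converges in $\mathcal H_m$ to some $(\tau,h)$ with
\[
|\tau|+\big(2^{q-2}(h,h)_\phi\big)^{1/2}=1 .
\]
Divide \eqref{var} by $t_n$ and use Lemma \ref{L:lin}(ii). Since $X_0$ is dense in $X$, we get $(\tau,h)\in\Pi$. The limit is nonzero and the sequence was arbitrary, so \eqref{tan} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Let $\mathcal N_{L,m}$ be the set of $\theta$ for which some $(\theta,U)\in\mathcal S_L$ is $m$-critical. By Lemma \ref{L:tan}, the first assertion follows once each $\mathcal N_{L,m}$ is shown to be null.

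We first check measurability. Describe $\Pi$ by a basis $\beta$, which ranges over an open subset of $(\mathcal H_m)^m$. For rational $\vep,\delta>0$, consider the pairs $(z,\beta)$ for which some $z'$ in the slice through $z$ satisfies
\[
\|z'-z\|<\delta,\qquad\dist(z'-z,\Pi)>\vep\|z'-z\| .
\]
They form the projection of an $F_\sigma$ set along the compact space $\mathcal S_L$, hence an $F_\sigma$ set. Therefore \eqref{tan} and $\pi(\Pi)\ne\R^m$ define a Borel set of pairs $(z,\beta)$. Its projection $\mathcal N_{L,m}$ is analytic, and so it is measurable.

For each fixed $(\theta_j)_{j>m}$, Lemma \ref{L:sard} shows that the corresponding section of $\mathcal N_{L,m}$ is null in $\R^m$. By Fubini's theorem, $\mathcal N_{L,m}$ is null. Density follows because every neighborhood of $0$ in $\Theta$ has positive measure.

It remains to treat a ball, which we center at $0$. Here $\phi$ is radial with $\partial_r\phi<0$ for $r>0$ \cite{DS}, so $Z=\{0\}$. Let $h\in\ker\Lp$ be odd in $x_1$. Poincar\'e's inequality on spheres gives $\int|\nabla\phi|^{p-2}h^2|x|^{-2}<\infty$. So we can cut $h$ off near $0$, and $h\mathbf 1_{\{x_1>0\}}$ is a limit in $X$ of smooth functions $k$ with compact support in the open half ball. There $\psi=-\partial_1\phi$ is a positive solution of the linearized equation. Hence
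\[
\langle\Lp k,k\rangle=\int_{\Omega\cap\{x_1>0\}}\psi^2M\nabla(k/\psi)\cdot\nabla(k/\psi).
\]
The left side tends to $\frac12\langle\Lp h,h\rangle=0$, so $h/\psi$ is constant on the half ball. Since $\psi>0$ on its curved boundary, $h=0$.

The direction $x_1$ was arbitrary, so every $h\in\ker\Lp$ is radial. For $\zeta(x)=x$, the definition of $\ell_\zeta$ and \eqref{st} give $\ell_\zeta(h)=-p\lambda(h,\phi)_\phi$. This vanishes because $\nu_1\ne0$. Cutting $\zeta$ off on shrinking balls around $0$ keeps $D\zeta$ bounded, so \eqref{had} holds for this $\zeta$ too. Thus the constant $\partial_{\mathbf n}h$ is zero, and $h=0$ by Lemma \ref{L:trans}.
\end{proof}

\section{Proofs of the corollaries}\label{S:cor}

\begin{proof}[Proof of Corollary \ref{C:ext}]
The first assertion follows from \eqref{quasi}, Theorem \ref{T:rate} and \eqref{uc}.

Let $q=2$. For $p>2N/(N+2)$, solutions of \eqref{eq} are bounded at positive times, and their gradients are H\"older continuous up to the boundary. On compact time intervals in $(0,\infty)$, the bounds are uniform for data bounded in $W$ (see \cite[Chapters V, IX, X]{DB} and \cite{Li2}). By scaling, $v(s+\cdot)$ is the rescaled solution with datum $v(s)$, and these data are bounded in $W$. So $\nabla v$ is bounded and uniformly H\"older continuous on $\overline\Omega\times[\log2,\infty)$. In particular, $v(s)\to\phi$ in $C^1(\overline\Omega)$.

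The difference $h=v-\phi$ vanishes on $\partial\Omega$ and solves
\[
\partial_sh=\dv(M^1_v\nabla h)+\lambda h .
\]
Since $p<2$ and $\nabla v$ is bounded, $M_v^1\ge cI$. Moser's iteration with the test functions $[h]^{r-1}$ needs no spatial cutoff, and so uses only this lower bound. It gives $\|h(s+1)\|_\infty\le C\|h(s)\|_2\le C\e^{-\kappa s}$.

In a collar of $\partial\Omega$ and for large $s$, the matrix $M^1_v$ is uniformly elliptic and uniformly H\"older continuous. The boundary Schauder estimate for equations in divergence form gives $|\nabla h|\le C\e^{-\kappa s}$ in a smaller collar. Since $\phi\ge c\dist(\cdot,\partial\Omega)$, we obtain $\|h(s)/\phi\|_\infty\le C\e^{-\kappa s}$. This is the claim, as $\e^{-s}=(t_*-t)/t_*$ and $\kappa_0=\nu_+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:tru}]
By Lemma \ref{L:X}, $\nu_1=0<\nu_2=\nu_+$. In view of Theorems \ref{T:rate} and \ref{T:opt}, it suffices to show that $v$ converges in $W$ to a positive profile. Convergence results of this kind are in \cite{StV,HL}; we give a short proof.

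Put $y=\|v\|_p^p$ and $r=J(v)/y\ge0$, so that $\dot y=-pp'ry$. Write $J'(v)=v^{(p-2)/2}g$ with $\|g\|_2^2=(p-1)\mathcal D(v)$. Then $\int gv^{p/2}=pry$. As long as $y>0$, \eqref{en} gives
\begin{equation}\label{ray}
\dot r\le-\frac{\mathcal D(v)}y+pp'r^2=-\frac{\|g-prv^{p/2}\|_2^2}{(p-1)y}.
\end{equation}
So $r$ is non-increasing, and $y$ never vanishes.

The right side of \eqref{ray} tends to $0$ along some sequence of times. Along it, $\hat v=v/\|v\|_p$ is bounded in $W$ and satisfies $\Delta_p\hat v+(\lambda+pr)\hat v^{p-1}\to0$ in $L^{p'}$. A subsequence converges in $W$ to a non-negative eigenfunction with eigenvalue $\lambda+p\lim r$. The eigenvalue $\lambda$ is simple, and no other eigenvalue has a non-negative eigenfunction \cite{Lq}. Hence $r(s)\to0$, and $\hat v(s)$ converges in $W$ to the normalized positive first eigenfunction.

By homogeneity, Lemma \ref{L:GI} gives $\mathcal D(v)\ge cJ(v)$ for large $s$. Then \eqref{ray} shows that $r$ decays exponentially. Therefore $\log y$ has a finite limit, and $v=y^{1/p}\hat v$ converges in $W$ to a positive first eigenfunction.
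\end{proof}

\appendix

\section{A Sard lemma}

The following is a variant of the classical fact that a set with a tangent plane at every point is countably rectifiable.

\begin{lemma}\label{L:sard}
Let $\mathcal H$ be a separable Hilbert space, let $\pi:\mathcal H\to\R^m$ be bounded and linear, and let $S\subset\mathcal H$. Suppose that for each $z\in S$ there is an $m$-dimensional subspace $\Pi_z$ with $\pi(\Pi_z)\ne\R^m$ and
\[
\dist(z'-z,\Pi_z)=o(\|z'-z\|)\qquad\text{as }S\ni z'\to z .
\]
Then $\pi(S)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $\mathcal H$. For each $z\in S$, some map $\Lambda:\mathcal H\to\R^m$ formed by $m$ coordinates is injective on $\Pi_z$. Hence, for some $n\in\N$,
\[
\|z'-z\|\le n|\Lambda(z'-z)|\qquad\text{whenever }z'\in S,\ \|z'-z\|\le1/n .
\]
By separability, $S$ is a countable union of sets $S'$, on each of which $\Lambda$ and $n$ are fixed and whose diameter is at most $1/n$.

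For such a set, $F=\pi\circ(\Lambda|_{S'})^{-1}$ is Lipschitz on $E=\Lambda(S')$. At each point $\Lambda z$ it is differentiable relative to $E$, with the singular derivative $\pi\circ(\Lambda|_{\Pi_z})^{-1}$. Extend $F$ to a Lipschitz map of $\R^m$. Almost every point of $E$ is a point of differentiability of $F$ and a point of outer density one of $E$. At such a point the two derivatives agree, so $\det DF=0$. Lipschitz maps preserve null sets, and $F(\{\det DF=0\})$ is null by the area formula. Therefore $\pi(S')=F(E)$ is null.
\end{proof}

\end{document}
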